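\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Wu's theorem]
{A short proof of Wu's theorem on flat geodesics in surfaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed nonpositively curved surface of genus at least two whose negatively curved part has finitely many components. Wu showed that the geodesics along which the curvature vanishes are all closed, that they make up finitely many flat strips and isolated geodesics, and that the geodesic flow is therefore ergodic. We give a short proof. The geometric part uses convexity, the flat strip lemma, recurrence on a minimal set, and the divergence of the harmonic series.
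\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented smooth Riemannian surface of genus at least $2$ with curvature $K\le 0$. We write $\Phi^t$ for the geodesic flow on $T^1M$, $\nu$ for the Liouville measure, and $\gamma_x$ for the geodesic with initial vector $x$. A geodesic is \emph{flat} if $K$ vanishes at all of its points, and
$$\Lambda=\{x\in T^1M:\ \gamma_x \text{ is flat}\}.$$
Pesin (\cite{Pe}, see also \cite{BP}) proved that the invariant set
$$\Delta=\Big\{x\in T^1M:\ \limsup_{t\to+\infty}\frac1t\int_0^tK(\gamma_x(s))\,ds<0\Big\}$$
has positive measure and that $\Phi^t|_\Delta$ is ergodic. This has a well-known consequence (cf.\ \cite[Lemma 1.1]{Wu}).

\begin{lemma}\label{pesin}
If $\nu(\Lambda)=0$, then $\Phi^t$ is ergodic with respect to $\nu$.
\end{lemma}

\begin{proof}
By Birkhoff's ergodic theorem on the invariant set $\Delta^c$, we have $\int_{\Delta^c}K(\gamma_x(t))\,d\nu(x)=0$ for every $t$. Since $K\le0$, almost every $x\in\Delta^c$ satisfies $K(\gamma_x(t))=0$ for all rational $t$, and so lies in $\Lambda$. Thus $\nu(\Delta^c)=0$.
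\end{proof}

Much more than $\nu(\Lambda)=0$ is expected (cf.\ \cite{RH,BM}; in \cite{RRW} the problem is attributed to A.~Katok).

\begin{conjecture}\label{conj}
Every flat geodesic is closed, and the prime flat geodesics lie in finitely many free homotopy classes.
\end{conjecture}

Wu \cite{Wu} obtained this conclusion when $\{K<0\}$ has finitely many components. Our proof of his theorem starts from the following dichotomy. Call two geodesics of the universal cover $\tilde M$ \emph{parallel} if they have the same image or bound a flat strip. Let $\Lambda_*$ be the set of $x\in\Lambda$ such that a lift of $\gamma_x$ is a limit of flat geodesics not parallel to it. Either $\Lambda_*$ is empty or it is not. The next two theorems treat these cases, with no assumption on $\{K<0\}$.

\begin{theorem}\label{A}
If $\Lambda_*=\emptyset$, then every flat geodesic is closed. The set $\Lambda$ consists of finitely many periodic orbits that are isolated in $\Lambda$, together with the vectors pointing along finitely many flat strips, each filled by freely homotopic closed geodesics. Moreover $\nu(\Lambda)=0$.
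\end{theorem}

A \emph{cusp} is a pair $(\alpha,\beta)$ of flat geodesics of $\tilde M$, with different images, such that $d(\beta(t),\alpha)\to0$ as $t\to+\infty$.

\begin{theorem}\label{B}
If $\Lambda_*\ne\emptyset$, then there is a cusp $(\alpha,\beta)$ in which $\alpha$ is uniformly recurrent.
\end{theorem}

Under Wu's hypothesis we exclude such a cusp. This gives his main result \cite[Theorem 1.6]{Wu}, together with the finiteness statement that accompanies it.

\begin{theorem}[Wu]\label{Main}
Suppose that $\{p\in M:K(p)<0\}$ has finitely many connected components. Then all the conclusions of Theorem \ref{A} hold. In particular, every flat geodesic is closed and $\Phi^t$ is ergodic with respect to $\nu$.
\end{theorem}

The proof in \cite{Wu} was extended to surfaces without focal points by Wu, Liu and Wang \cite{WLW}. It relies on the theorem of Cao and Xavier \cite{CX} that flat strips are periodic, and on Ruggiero's theorem \cite{Ru} on the area of ideal triangles. It also needs a strip-widening argument to show that a nonclosed flat orbit cannot accumulate on a periodic one, and a second limiting construction to obtain finiteness. We replace Ruggiero's theorem by a short differential inequality and dispense with the other three ingredients. The saving comes from choosing $\alpha$ by means of a minimal set in $\Lambda_*$: after that we never need to know whether $\alpha$ is closed or whether it bounds a strip.

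Recently F.~Rodriguez Hertz, J.~Rodriguez Hertz and Wu \cite{RRW} proved $\nu(\Lambda)=0$ with no hypothesis on $\{K<0\}$, using Fourier analysis and heat estimates. That result gives neither periodicity nor finiteness, and they list Conjecture \ref{conj} as open for smooth metrics. They also report an unpublished proof of Wu's result by Brin, Burago and Ivanov, which we have not seen.

Several ideas below are borrowed. From \cite{Wu} we take the plan of producing a cusp by following nearby flat geodesics until they separate, and the observation that a component of $\{K<0\}$ cannot fit into a thin region. Lemma \ref{width}(a) is a form of Ruggiero's estimate, and the quadratic bound on $K$ behind it is also used by Petrunin \cite{Pt}. Using recurrence to turn an asymptotic geodesic into a parallel one is a standard device (cf.\ \cite{Kn}). That a nonclosed flat geodesic must cross itself is shown in \cite{WLW}; see also the area argument in \cite[Section 10]{Sc}, which follows a proof credited there to Knieper. Our count of intervals on a transversal is in the spirit of Denjoy and Schwartz \cite{Sw}.

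Section 2 collects standard facts and estimates the width of a cusp. Theorems \ref{B} and \ref{A} are proved in Section 3, and Theorem \ref{Main} in Section 4.

\section{Preliminaries}

\subsection{Universal cover}
For the geometric facts in this subsection and the next, see \cite{Ba,EO}. The deck group $\Gamma$ acts on $\tilde M$ freely and cocompactly, by orientation-preserving isometries. Geodesics are complete and have unit speed, and we use the same letter for a geodesic and its image. We put $\gamma^t(s)=\gamma(s+t)$. Convergence of geodesics means convergence of initial vectors, or equivalently pointwise convergence. A limit of flat geodesics is flat.

A geodesic of $\tilde M$ bounds two convex half-planes, and the distance to it is a convex function. Two geodesics with different images meet at most once, and then transversally; in that case we say that they \emph{cross}. Crossing is an open condition, and the crossing times vary continuously. If $\alpha$ and $\beta$ are disjoint, $W(\alpha,\beta)$ denotes the open region between them. The geodesics ending at a given point $\xi\in\tilde M(\infty)$ form a continuous foliation of $\tilde M$, homeomorphic to a foliation of the plane by parallel lines.

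A geodesic $\gamma$ of $\tilde M$ is \emph{uniformly recurrent} if for each neighborhood $U$ of $\gamma$ there is $L>0$ such that every interval of length $L$ contains a time $t$ with $g\gamma^t\in U$ for some $g\in\Gamma$. Every nonempty compact invariant subset of $T^1M$ contains a minimal set $X$. The lifts of the geodesics $\gamma_x$, $x\in X$, will be called \emph{geodesics of $X$}. They are uniformly recurrent, because $X$ is covered by finitely many flow translates of any open set that meets it.

\subsection{Flat strips}
A flat strip is a convex subset of $\tilde M$ isometric to a Euclidean strip $\mathbb R\times[0,w]$ with $w>0$, or the projection of such a set to $M$. The flat strip lemma \cite[Proposition 5.1]{EO} says that $\alpha$ and $\beta$ are parallel if and only if $d(\beta(t),\alpha)$ is bounded on $\mathbb R$. In particular, parallelism is an equivalence relation.

By Gauss--Bonnet, every closed disk of radius $\operatorname{diam}M$ in $\tilde M$ contains a point where $K<0$. So all flat strips have width less than
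$$R=2\operatorname{diam}M+1 .$$
The union $S(\gamma)$ of the geodesics parallel to $\gamma$ is therefore isometric to $\mathbb R\times[0,w]$ for some $0\le w<R$.

\subsection{Width of cusps}
Let $(\alpha,\beta)$ be a cusp and put $r(t)=d(\beta(t),\alpha)$. This function is convex and tends to $0$, so it is nonincreasing and cannot vanish without vanishing on a half-line. Hence $r>0$.

Take global Fermi coordinates $(s,y)$ along $\alpha$, where $y$ is the signed distance to $\alpha$, so that $\beta(t)=(s(t),r(t))$. As $\beta$ meets each perpendicular to $\alpha$ at most once, we can orient $\alpha$ so that $s(t)$ increases. The triangle inequality gives $|(s(t)-t)-(s(t')-t')|\le r(t)+r(t')$, so $s(t)-t$ converges. After a shift of the parameter of $\beta$ we thus have
\begin{equation}\label{sync}
d(\alpha(t),\beta(t))\to0\qquad\text{as } t\to+\infty .
\end{equation}

A geodesic that crosses $\alpha$ at $\alpha(a)$ and $\beta$ at $\beta(b)$ cuts off a \emph{tip} of the cusp. This is the open part of $W(\alpha,\beta)$ bounded by the segment $[\alpha(a),\beta(b)]$ and the rays $\alpha([a,\infty))$ and $\beta([b,\infty))$. Its closure is the union of the quadrilaterals with vertices $\alpha(a),\beta(b),\beta(t),\alpha(t)$ for large $t$. By convexity this closure lies within distance $r(b)$ of $\alpha$, and every geodesic ray contained in it ends at $\alpha(+\infty)$.

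\begin{lemma}\label{width}
Let $(\alpha,\beta)$ be a cusp.
\begin{itemize}
\item[(a)] There is $\kappa>0$ such that $d(\beta(t),\alpha)\ge\kappa/t$ for all $t\ge1$.
\item[(b)] Every tip contains a point where $K<0$.
\end{itemize}
\end{lemma}

\begin{proof}
The metric is $G^2ds^2+dy^2$, where $G_{yy}=-KG$, $G(s,0)=1$ and $G_y(s,0)=0$. For $y\ge0$ the function $u=G_y/G$ satisfies $u\ge0$ and $u_y=-K-u^2\le|K|$. The geodesic equation for $\beta$ gives $r''=GG_y\,(s')^2=u\,(1-(r')^2)$. Hence
\begin{equation}\label{ode}
0\le r''(t)\le\int_0^{r(t)}|K(s(t),y)|\,dy .
\end{equation}

(a) The function $K$ attains its maximum $0$ along $\alpha$, and its Hessian is bounded because $M$ is compact. So $|K(s,y)|\le 6A^2y^2$ for some $A>0$, and \eqref{ode} gives $r''\le2A^2r^3$. Since $r'\le0$,
$$\big((r')^2-A^2r^4\big)'=2r'\,(r''-2A^2r^3)\ge0 .$$
Both $r$ and $r'$ tend to $0$, so $(r')^2\le A^2r^4$. Thus $(1/r)'\le A$, which gives (a).

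(b) A tip contains the segment $\{(s(t),y):0<y<r(t)\}$ for all large $t$. If $K$ vanished on the tip, then $r$ would eventually be affine by \eqref{ode}. This is impossible for a positive function tending to $0$.
\end{proof}

\section{Main construction}

A flat geodesic of $\tilde M$ represents a vector outside $\Lambda_*$ exactly when it is an interior point of its parallel class, in the space of flat geodesics. Hence $\Lambda_*$ is compact. It is invariant under the flow and under $x\mapsto-x$.

\subsection{Proof of Theorem \ref{B}}
Choose a minimal set $X\subset\Lambda_*$, a geodesic $\gamma_0$ of $X$, and flat geodesics $\sigma_n\to\gamma_0$ that are not parallel to $\gamma_0$. Each function $h_n(t)=d(\gamma_0(t),\sigma_n)$ is convex and unbounded, and $h_n\to0$ locally uniformly. So for large $n$ there is $t_n$ with $h_n(t_n)=R$, and $|t_n|\to\infty$. We pass to a subsequence and, if necessary, reverse all geodesics and replace $X$ by $-X$, so that $t_n\to-\infty$. By convexity, $h_n\le R$ on $[t_n,0]$.

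Along a further subsequence there are $g_n\in\Gamma$ such that $g_n\gamma_0^{t_n}$ converges to a geodesic $\gamma$ of $X$. The geodesics $g_n\sigma_n$ meet a fixed compact set, so after reparametrization a subsequence of them converges to a flat geodesic $\beta$. Then
$$d(\gamma(0),\beta)=R,\qquad d(\gamma(t),\beta)\le R\quad\text{for all }t\ge0 .$$
The equality and the choice of $R$ show that $\beta$ is not parallel to $\gamma$. The inequality lets us orient $\beta$ so that $d(\gamma(t),\beta(t))$ is bounded for $t\ge0$.

Let $y$ be the signed distance to $\gamma$, positive on the left. The function $|y(\beta(t))|$ is convex, and bounded for $t\ge0$, so $y(\beta(t))$ has a limit $c$ as $t\to+\infty$. By recurrence there are $s_n\to+\infty$ and $k_n\in\Gamma$ with $k_n\gamma^{s_n}\to\gamma$. A subsequence of $k_n\beta^{s_n}$ converges to a flat geodesic $\alpha$. The signed distance from $k_n\beta^{s_n}(t)$ to $k_n\gamma^{s_n}$ equals $y(\beta(t+s_n))$, so $y\equiv c$ on $\alpha$. Thus $\alpha$ is the level curve $\{y=c\}$, and
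$$d(\beta(t),\alpha)\le|y(\beta(t))-c|\to0 .$$
Since $\alpha$ is parallel to $\gamma$ and $\beta$ is not, $(\alpha,\beta)$ is a cusp.

Finally, as $\alpha$ is parallel to $\gamma$, we may parametrize it by $\alpha(t)=\exp_{\gamma(t)}(cN(t))$, where $N$ is the left unit normal of $\gamma$. This formula shows that $g\alpha^t$ is close to $\alpha$ whenever $g\gamma^t$ is close to $\gamma$. So $\alpha$ inherits uniform recurrence from $\gamma$. \qed

\subsection{Proof of Theorem \ref{A}}
If $\Lambda_*=\emptyset$, then every parallel class is open in the space of flat geodesics. Fix a compact set $D\subset\tilde M$ with $\Gamma D=\tilde M$. The flat geodesics with initial point in $D$ form a compact set, so they belong to finitely many classes. Let $S_1,\dots,S_q$ be the corresponding sets $S(\gamma)$.

Let $\gamma$ be any flat geodesic. It is unbounded, so $g\gamma$ meets $D$ for infinitely many $g\in\Gamma$. Each such $g$ maps $S(\gamma)$ onto one of the $S_i$. Hence some element of $\Gamma\setminus\{1\}$ preserves $S(\gamma)\cong\mathbb R\times[0,w]$. It preserves the orientation of $\tilde M$ and has no fixed point, so it acts on $S(\gamma)$ as a nonzero translation. The lines of $S(\gamma)$ therefore project to freely homotopic closed geodesics.

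The $S_i$ of width zero give finitely many periodic orbits, which are isolated in $\Lambda$ because the classes are open. The other $S_i$ give finitely many flat strips. Each fiber of $T^1M\to M$ contains at most $2q$ vectors of $\Lambda$, so $\nu(\Lambda)=0$. \qed

\section{Proof of Theorem \ref{Main}}

By Theorem \ref{A} and Lemma \ref{pesin}, it is enough to show that $\Lambda_*=\emptyset$. Suppose not. Take the cusp $(\alpha,\beta)$ of Theorem \ref{B}, parametrized as in \eqref{sync}, and put $\xi=\alpha(+\infty)$.

Let $F$ be the union of the flat geodesics ending at $\xi$. It is closed, and by Lemma \ref{width}(b) it does not contain $W(\alpha,\beta)$. So $W(\alpha,\beta)$ contains a component $V=W(\alpha',\beta')$ of $\tilde M\setminus F$. Here $\alpha,\alpha',\beta',\beta$ are flat geodesics that end at $\xi$ and lie in this order, possibly with $\alpha'=\alpha$ or $\beta'=\beta$. Both $\alpha'$ and $\beta'$ meet every segment $[\alpha(t),\beta(t)]$, so $(\alpha,\beta')$ and $(\alpha',\beta')$ are cusps. We rename $\beta'$ as $\beta$ and again arrange \eqref{sync}. Thus $V=W(\alpha',\beta)$. We shall find a nontrivial deck transformation that preserves $V$.

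\medskip
\noindent\emph{Step 1: no flat geodesic crosses $\alpha$.}
Each component of $\{K<0\}$ in $\tilde M$ covers one of the finitely many components in $M$. So there is $\rho>0$ such that each of them contains a closed disk of radius $\rho$.

Suppose that a flat geodesic $\sigma$ crosses $\alpha$. Choose $s_n\to+\infty$ and $k_n\in\Gamma$ with $k_n\alpha^{s_n}\to\alpha$. By \eqref{sync}, also $k_n\beta^{s_n}\to\alpha$. For large $n$, the flat geodesic $k_n^{-1}\sigma$ therefore crosses both $\alpha$ and $\beta$ at times $s_n+O(1)$, and it cuts off a tip lying within distance $\rho/2$ of $\alpha$. The curvature vanishes on the whole boundary of this tip, and it is negative somewhere inside by Lemma \ref{width}(b). So the tip contains an entire component of $\{K<0\}$, and hence a closed disk of radius $\rho$. But such a disk has a point at distance at least $\rho$ from $\alpha$, a contradiction.

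\medskip
\noindent\emph{Step 2: two translates of $V$ overlap.}
Let $\tau$ be the geodesic perpendicular to $\alpha$ at $\tau(0)=\alpha(0)$, directed into the half-plane that contains $\beta$. Choose an open neighborhood $U$ of $\alpha$ such that each geodesic in $U$ crosses $\tau$ in the same direction as $\alpha$, at a point of $\tau((-1,1))$ and at a time in $(-1,1)$. Apply uniform recurrence to a compact neighborhood of $\alpha$ inside $U$, and use \eqref{sync}. We obtain $L>2$ and, for all large $n$, times $t_n$ and elements $g_n\in\Gamma$ with
$$2nL\le t_n\le(2n+1)L,\qquad g_n\alpha^{t_n}\in U,\qquad g_n\beta^{t_n}\in U .$$
The $g_n$ are distinct, since $g_n\alpha$ crosses $\tau$ only once, at a time within $1$ of $t_n$.

Let $\tau(a_n)$ and $\tau(b_n)$ be the points where $g_n\alpha$ and $g_n\beta$ cross $\tau$. Since $g_n$ preserves orientation, $-1<a_n<b_n<1$. The set
$$J_n=\{s:\tau(s)\in g_nV\}$$
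is a subinterval of $(a_n,b_n)$. Its endpoints correspond to a point of $g_n\alpha'$ and to a point $g_n\beta(t)$ with $|t-t_n|<1$. Lemma \ref{width}(a), applied to $(\alpha',\beta)$, gives
$$|J_n|\ge\frac{\kappa}{t_n+1}\ge\frac{\kappa}{(2n+1)L+1}.$$
These lengths have infinite sum, and all the $J_n$ lie in $(-1,1)$. So $J_m\cap J_n\ne\emptyset$ for some $m\ne n$, which we label so that $a_n\le a_m$. With $g=g_n^{-1}g_m$ we have
$$g\ne1,\qquad gV\cap V\ne\emptyset,\qquad a_n\le a_m<b_n .$$

\medskip
\noindent\emph{Step 3: $g$ preserves $V$.}
The geodesic $g_m\alpha$ crosses $\tau$ at a point of $\tau([a_n,b_n))$, in the same direction as $g_n\alpha$ and $g_n\beta$. By Step 1 it crosses neither of these two flat geodesics. From that point on it is therefore confined to the closure of the tip that $\tau$ cuts off from the cusp $(g_n\alpha,g_n\beta)$. Hence $g_m\xi=g_n\xi$, that is, $g\xi=\xi$. It follows that $g$ permutes the components of $\tilde M\setminus F$. Since $gV$ meets $V$, we get $gV=V$.

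\medskip
As $g$ fixes $\xi$ and preserves orientation, it preserves each of the two sides $\alpha'$ and $\beta$ of $V$. It has no fixed point, so it translates $\beta$ by a nonzero amount. Then $d(\beta(t),\alpha')$ is a periodic function of $t$. But this function is positive and tends to $0$. This contradiction proves the theorem. \qed

\begin{remark}
The boundedness of the Hessian of $K$ enters the geometric argument only through Lemma \ref{width}(a). Regularity does matter in this problem: Qiu \cite{Qi} has constructed a nonpositively curved $C^{3,1/3}$ metric with a nonclosed flat geodesic.
\end{remark}

\begin{remark}
The hypothesis on $\{K<0\}$ was used only in Step 1. A smooth counterexample to Conjecture \ref{conj} would therefore have a cusp $(\alpha,\beta)$ in which $\alpha$ is uniformly recurrent and is crossed by a flat geodesic. We do not know whether this can happen when $\{K<0\}$ has infinitely many components.
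\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, Basel, 1995.

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity}, Encyclopedia Math. Appl. 115, Cambridge University Press, 2007.

\bibitem{BM} K. Burns and V. S. Matveev, \emph{Open problems and questions about geodesics}, arXiv:1308.5417.

\bibitem{CX} J. Cao and F. Xavier, \emph{A closing lemma for flat strips in compact surfaces of non-positive curvature}, preprint, 2008.

\bibitem{EO} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. 46 (1973), 45--109.

\bibitem{Kn} G. Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds}, Ann. of Math. (2) 148 (1998), 291--314.

\bibitem{Pe} Ya. B. Pesin, \emph{Geodesic flows on closed Riemannian manifolds without focal points}, Math. USSR Izv. 11 (1977), 1195--1228.

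\bibitem{Pt} A. Petrunin, \emph{PIGTIKAL (puzzles in geometry that I know and love)}, Association for Mathematical Research, 2022.

\bibitem{Qi} H. Qiu, \emph{A flat geodesic with a periodic asymptote}, arXiv:2610.30707.

\bibitem{RH} F. Rodriguez Hertz, \emph{On the geodesic flow of surfaces of nonpositive curvature}, arXiv:math/0301010.

\bibitem{RRW} F. Rodriguez Hertz, J. Rodriguez Hertz and W. Wu, \emph{Ergodicity of the geodesic flow on nonpositively curved surfaces}, arXiv:2610.27697.

\bibitem{Ru} R. O. Ruggiero, \emph{Flatness of Gaussian curvature and area of ideal triangles}, Bol. Soc. Brasil. Mat. 28 (1997), 73--87.

\bibitem{Sc} J. P. Schr\"oder, \emph{Minimal geodesics and integrable behavior in geodesic flows}, arXiv:1601.06691.

\bibitem{Sw} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

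\bibitem{Wu} W. Wu, \emph{On the ergodicity of geodesic flows on surfaces of nonpositive curvature}, Ann. Fac. Sci. Toulouse Math. (6) 24 (2015), no.~3, 625--639; arXiv:1309.6539.

\bibitem{WLW} W. Wu, F. Liu and F. Wang, \emph{On the ergodicity of geodesic flows on surfaces without focal points}, arXiv:1812.04409.

\end{thebibliography}

\end{document}
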